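\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\gap}{\operatorname{Gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assum}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}


\begin{document}

\title[Charge and neutral gaps on the torus]{Sharp charge versus neutral gap inequalities and the Laughlin gap on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the charge gap and the neutral gap of bosonic and fermionic Hamiltonians whose symmetry group acts irreducibly on the one-particle space. The resulting inequality holds for every system size and every ground-state degeneracy, and we give examples in which it is an equality. For fractional quantum Hall systems, it removes the commensurability hypothesis from a theorem of Lemm, Nachtergaele, Warzel and Young. We then show that the recently established spectral gap of the planar $V_1$ pseudopotential passes to all tori with sufficiently long periods. This proves Haldane's gap conjecture at filling $1/3$ in the periodic geometry: the neutral gap is uniformly positive, and the charge gap is strictly larger.
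\end{abstract}

\maketitle

\section{Introduction}

A fractional quantum Hall system (FQHS) has two basic energy scales. The charge gap is the cost of adding a particle beyond the maximal filling. The neutral gap is the cost of an excitation at fixed particle number. Lemm, Nachtergaele, Warzel and Young \cite[Theorem 3.4]{LNWY} compared the two on a ring of $L$ orbitals with translation, charge and dipole symmetry. For a $q$-fold degenerate zero-energy ground state at filling $n/L=p/q$, they proved
\begin{equation}\label{eq:old}
E^{(0)}_{n+1}\ \geq\ \frac{n-\kappa_0}{n+1-m_0}\,\gap_n ,\qquad
\kappa_0=\begin{cases}0&\text{(fermions)}\\ p&\text{(bosons),}\end{cases}
\end{equation}
provided that $L=\ell q^2$ with an integer $\ell\geq3$. Here $m_0$ is the lowest order of the interaction. Whether $\gap_n$ stays positive for Haldane's pseudopotentials was left open. We prove two results.

\begin{itemize}
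\item[(I)] \emph{A sharp comparison at all sizes.} The inequality \eqref{eq:old} holds for every $L$, with $m_0$ raised to $\max\{m_0,2\}$ and with the fermionic constant $\kappa_0=0$ replaced by $q(q-g)/L$, where $g=\gcd(q,L/q)$. This correction vanishes in the commensurate case and cannot be omitted in general. A version holds for any degeneracy $D$ and any irreducible symmetry. For fermions, it shows that the charge gap dominates the neutral gap whenever $D(D-1)\leq L$.

\item[(II)] \emph{A uniform gap on the torus.} For the untruncated $V_1$ pseudopotential at filling $1/3$, on every torus with sufficiently long periods,
\[
E^{(0)}_{n+1}\ >\ \gap_n\ \geq\ \tfrac1{25}.
\]
\end{itemize}

Result (I) starts from the recursion in particle number of \cite{LNWY}, which reduces the comparison to the norm of a Gram matrix. The new step is to dilate this matrix to a Jucys--Murphy element. The spectral bound that we then use is the one behind the monogamy of Werner states \cite{JV}.

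Result (II) builds on recent progress in other geometries. A uniform gap for the $V_1$ pseudopotential \cite{Haldane} was proved by OpenAI \cite{OAI} on the sphere and the plane, and by Scheer and Khalaf \cite{SK} on the sphere. Gao \cite{Gao} improved the constant. For cylinders and tori, uniform gaps were proved for truncated thin-geometry models \cite{NWY,WY}; see also \cite{SX} for the thin-torus regime. Liu and Zhu \cite{LZ} used a particle-loss channel to transfer the planar gap to deformed bands on the plane, and noted that a torus would need its own reference inequality. We supply that inequality. Our proof also uses a loss channel, but one that is far from the identity. Its effect is controlled by first localizing the planar inequality and then averaging over the torus, in the spirit of Knabe \cite{Knabe}.

The planar theorem of \cite{OAI} is quoted and not reproved. We do not compute the minimal period in (II), and we do not prove a uniform gap for other pseudopotentials.

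\subsection{Organization of the paper}
Section~\ref{sec:general} proves the comparison under a general irreducible symmetry. Section~\ref{sec:FQHS} refines it for FQHS and shows that it is sharp. Section~\ref{sec:torus} transfers the planar gap to the torus.

\section{Spectral comparison under an irreducible symmetry}\label{sec:general}

\subsection{Setup}
Let $\hh=\ell^2(\Lambda)$ with $|\Lambda|=L$. Let $\FF_k\subset\hh^{\otimes k}$ be the antisymmetric or the symmetric tensors. We write $a_x^\dagger,a_x$ for the creation and annihilation operators, $N_x=a_x^\dagger a_x$ and $N=\sum_xN_x$. The Hamiltonian is
\[
H=\sum_{j=m_0}^{m_1}H^{(j)},
\]
where $H^{(j)}$ is a self-adjoint linear combination of monomials $a^\dagger_{x_1}\cdots a^\dagger_{x_j}a_{y_j}\cdots a_{y_1}$. A subscript $k$ denotes restriction to $\FF_k$. The two lowest distinct eigenvalues of $H_k$ are $E_k^{(0)}<E_k^{(1)}$, and $\gap_k=E_k^{(1)}-E_k^{(0)}$. Throughout,
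\[
m:=\max\{m_0,2\}.
\]

\begin{assum}\label{A1}
A particle number $n\geq\max\{m_1,2\}$ is given, and the following hold.
\begin{itemize}
\item \textbf{Symmetry.} A group $\mathcal G$ of unitaries acts irreducibly on $\hh$, and $H_k$ commutes with $u^{\otimes k}$ for all $u\in\mathcal G$ and all $k$.
\item \textbf{Positivity.} $E_n^{(0)}=0$, and $H_n^{(j)}\geq0$ for all $j>m_0$.
\end{itemize}
\end{assum}

The symmetry condition covers magnetic translations on the torus and rotations on the sphere.

Removing one of $k+1$ particles spares a given set of $j$ particles in $k+1-j$ ways. Hence
\begin{equation}\label{eq:id}
H^{(j)}_{k+1}=\frac1{k+1-j}\sum_xa_x^\dagger H^{(j)}_ka_x\qquad(k\geq j).
\end{equation}
It follows that $H_k^{(j)}\geq0$ for $k\geq n$ and $j>m_0$. This gives the recursion of \cite{LNWY},
\begin{equation}\label{eq:rec}
H_{k+1}\geq\frac1{k+1-m_0}\sum_xa_x^\dagger H_ka_x\qquad(k\geq n).
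\end{equation}
The symmetry allows us to dispose of the cases $m_0=0,1$.

\begin{lemma}\label{lem:m0}
If $m_0\leq1$, there is a Hamiltonian $H'$ that satisfies Assumption~\ref{A1} with $m_0=2$, such that $H'_n=H_n$ and $H'_k\leq H_k$ for all $k\geq n$.
\end{lemma}

\begin{proof}
By Schur's lemma, $H^{(0)}+H^{(1)}=c(N)$ with $c(k)=c_0+c_1k$. Positivity gives $c(n)\leq0$. Moreover $c_0\leq0$, because either $m_0=1$ and $c_0=0$, or $m_0=0$ and $c_1\geq0$. For $k\geq n$ we therefore have
\[
c(k)\geq\tfrac kn\,c(n)\geq c(n)\tbinom k2/\tbinom n2 .
\]
Take $H'=H-c(N)+c(n)\binom N2/\binom n2$.
\end{proof}

\subsection{Comparing the charge and neutral gap}

\begin{theorem}[Spectral comparison]\label{thm:general}
Suppose Assumption~\ref{A1} holds. Let $\gamma>0$, and let $D$ be the number of eigenvalues of $H_n$ below $\gamma$, counted with multiplicity. Then for all $k>n$,
\begin{equation}\label{eq:main}
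E_k^{(0)}\ \geq\ \frac{\binom km}{\binom{n+1}m}\cdot\frac{n-\kappa}{n+1-m}\ \gamma ,
\end{equation}
where
\[
\kappa=\frac DL\cdot\begin{cases}\min\{D-1,n\}&\text{(fermions)}\\ n&\text{(bosons).}\end{cases}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:m0} we may assume $m_0=m$. Let $P$ be the spectral projection of $H_n$ for $[0,\gamma)$. Its range is $\mathcal G$-invariant, and $H_n\geq\gamma(1-P)$. Thus \eqref{eq:rec} gives
\begin{equation}\label{eq:gram}
H_{n+1}\geq\frac{\gamma}{n+1-m}\,(n+1-G),\qquad G:=\sum_xa_x^\dagger Pa_x .
\end{equation}
By \eqref{eq:GF} and Lemma~\ref{lem:F} below, $\|G\|\leq1+\kappa$. This proves the case $k=n+1$. The remaining cases follow because \eqref{eq:rec} implies $E^{(0)}_{k+1}\geq\frac{k+1}{k+1-m}E_k^{(0)}$.
\end{proof}

We note three consequences.
\begin{enumerate}[label=(\roman*)]
\item For $\gamma=\gap_n$, the number $D$ is the ground-state degeneracy. The charge gap $E_{n+1}^{(0)}$ is at least $\gap_n$ whenever $\kappa\leq m-1$. For fermions this holds if $D(D-1)\leq L$, which includes non-Abelian states of fixed degeneracy at all large sizes. For either statistics, $E^{(0)}_{n+1}\geq(1-D/L)\gap_n$ whenever $D\leq L$.
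\item Taking $\gamma$ just above $E^{(0)}_{n+1}$ gives a statement with no hypothesis on the degeneracy. For fermions, more than $\sqrt L$ eigenvalues of $H_n$ lie at or below the charge gap.
\item Any symmetric pure $m$-body interaction with $2\leq m\leq n$, such as the Coulomb interaction in a Landau level, satisfies Assumption~\ref{A1} after subtracting $E_n^{(0)}\binom Nm/\binom nm$.
\end{enumerate}

\subsection{General bounds on $\|G\|$}
Let $P$ project onto a subspace $\KK\subset\FF_n$, and let $G$ be as in \eqref{eq:gram}. Then $G=ZZ^\dagger$ for the map $Z:\hh\otimes\KK\to\FF_{n+1}$ that sends $e_x\otimes\varphi$ to $a_x^\dagger\varphi$. The canonical (anti)commutation relations give
\begin{equation}\label{eq:GF}
\|G\|=\|Z^\dagger Z\|,\qquad Z^\dagger Z=1\mp F,\qquad F:=\sum_{x,y}|e_x\rangle\langle e_y|\otimes Pa_y^\dagger a_xP,
\end{equation}
with the upper sign for fermions. Label the factors of $\hh^{\otimes(n+1)}$ by $0,\dots,n$, and let $S_{0i}$ swap the factors $0$ and $i$. Then $F$ is the compression of $\sum_{i=1}^nS_{0i}$ to $\hh\otimes\KK$.

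Let $J_d$ denote the same sum of swaps on $(\CC^d)^{\otimes(n+1)}$. It represents a Jucys--Murphy element, whose eigenvalues are contents (column minus row) of boxes of Young diagrams \cite{OV}. By Schur--Weyl duality, only diagrams with at most $d$ rows occur. Together with $\|J_d\|\leq n$, this gives
\begin{equation}\label{eq:JM}
-\min\{d-1,n\}\leq J_d\leq n .
\end{equation}
The next lemma lets us apply \eqref{eq:JM} with $d=\dim\KK$, and gains a factor $1/L$.

\begin{lemma}\label{lem:F}
If $\mathcal G$ is irreducible on $\hh$ and $\KK$ is $\mathcal G$-invariant of dimension $D$, then
\[
-\frac DL\min\{D-1,n\}\ \leq\ F\ \leq\ \frac{Dn}L .
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be an eigenvalue of $F$, and let $\Pi$ be its eigenprojection, of rank $\rho$. In an orthonormal basis $(\varphi_\alpha)$ of $\KK$, write
\[
\Pi=\sum_{\alpha,\beta}\Pi_{\alpha\beta}\otimes|\varphi_\alpha\rangle\langle\varphi_\beta| .
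\]
Both $F$ and $\Pi$ commute with $u\otimes u^{\otimes n}$ for $u\in\mathcal G$. The partial trace $\sum_\alpha\Pi_{\alpha\alpha}$ therefore commutes with $\mathcal G$, and so equals $(\rho/L)\,1$.

Define a linear map from $D\times D$ matrices to operators on $\hh$ by $\Theta(e_{\alpha\beta})=(L/\rho)\Pi_{\alpha\beta}$, where the $e_{\alpha\beta}$ are the matrix units. It is unital. Since $\Pi\geq0$, it is completely positive by Choi's theorem \cite{Choi}.

Put $\Omega=\sum_\alpha e_\alpha\otimes\varphi_\alpha\in\CC^D\otimes\hh^{\otimes n}$. Writing $Y_i$ for an operator $Y$ acting on the $i$-th factor, we have
\[
\rho\lambda=\tr\Pi F=\sum_{i=1}^n\sum_{\alpha,\beta}\langle\varphi_\beta,(\Pi_{\alpha\beta})_i\,\varphi_\alpha\rangle
=\frac\rho L\,\big\langle\Omega,(\mathrm{id}\otimes\Theta^{\otimes n})(J_D)\,\Omega\big\rangle .
\]
The map $\mathrm{id}\otimes\Theta^{\otimes n}$ is unital and positive, so it preserves the bounds \eqref{eq:JM}. The claim follows from $\|\Omega\|^2=D$.
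\end{proof}

\section{Fractional Hall systems}\label{sec:FQHS}

Now let $\Lambda=\ZZ/L\ZZ$, and set $te_x=e_{x+1}$ and $ve_x=e^{2\pi ix/L}e_x$. These two unitaries act irreducibly on $\hh$. Their second quantizations $T$ and $V$ are the translation and dipole symmetries, and $VT=e^{2\pi iN/L}\,TV$.

\begin{assum}\label{A2}
Assumption~\ref{A1} holds for the group generated by $t$ and $v$. Moreover, $n/L=p/q$ with coprime $1\leq p<q$, and $\dim\ker H_n=q$.
\end{assum}

This is the setting of \cite[Assumption 3.1]{LNWY}, except that we do not require $T^q=1$ on $\ker H_n$. If $\varphi\in\FF_n$ is an eigenvector of $V$, then $\varphi,T\varphi,\dots,T^{q-1}\varphi$ have distinct $V$-eigenvalues. Every nonzero subspace of $\FF_n$ invariant under $T$ and $V$ thus has dimension at least $q$, and $\ker H_n$ is irreducible. Since $T^q$ and $V^q$ commute with $T$ and $V$ on $\FF_n$, they act on $\ker H_n$ as scalars.

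\subsection{Charge and neutral gap at all sizes}

\begin{theorem}[Charge versus neutral gap]\label{thm:main}
Suppose Assumption~\ref{A2} holds, and let $g=\gcd(q,L/q)$. Then \eqref{eq:main} holds with $\gamma=\gap_n$ and
\[
\kappa=\begin{cases}\min\{p,\ q(q-g)/L\}&\text{(fermions)}\\ p&\text{(bosons).}\end{cases}
\]
In particular,
\begin{equation}\label{eq:one}
E^{(0)}_{n+1}\geq\frac{n-\kappa}{n+1-m}\,\gap_n .
\end{equation}
The charge gap dominates the neutral gap for fermions if $L\geq q(q-1)$, and for both statistics if $p\leq m-1$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} with $D=q$ allows $\kappa=qn/L=p$ for both statistics. For fermions, Lemma~\ref{lem:torusF} below with $r=q$ gives $\|G\|\leq1+q(q-g)/L$, which we insert in \eqref{eq:gram}.
\end{proof}

We compare this with the earlier results.
\begin{enumerate}[label=(\roman*)]
\item If $q^2$ divides $L$, then $g=q$. So \eqref{eq:one} contains \eqref{eq:old}, and improves it when $m_0\leq1$.
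\item At fillings $1/q$, domination holds for every size, both statistics and every $m_0$.
\item Since $\kappa\leq p$, we have $E^{(0)}_{n+1}>0$ as soon as $L\geq2q$. In \cite[Theorem 3.3]{LNWY} this required $L\geq q^2/p$ for fermions and $L\geq(1+p)q^2/p$ for bosons.
\end{enumerate}

The lemma used above does not involve the dimension of $\KK$, so it also applies to larger ground-state spaces.

\begin{lemma}\label{lem:torusF}
Let $\KK\subset\FF_n$ be a subspace on which $T^r$ and $V^r$ act as scalars, where $r$ divides $L$. With $g=\gcd(r,L/r)$,
\[
-\frac{r(r-g)}L\ \leq\ F\ \leq\ \frac{nrg}L .
\]
\end{lemma}

\begin{proof}
Put $M=L/r$ and $d=r/g$, and let $\mathcal A$ be the commutant of $t^r$ and $v^r$. The operators $t^av^b$ form a basis of all matrices, so $\mathcal A$ is spanned by the $r^2$ of them with $a,b\in M\ZZ$.

The generators $t^M$ and $v^M$ commute up to a primitive $d$-th root of unity. The center of $\mathcal A$ therefore has dimension $g^2$. By irreducibility, conjugation by $t$ and $v$ permutes the minimal central projections transitively. All $g^2$ simple blocks of $\mathcal A$ thus have the same size, namely $d$, and the same multiplicity $\mu=L/(rg)$. We may write
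\[
\hh=\CC^{g^2}\otimes\CC^d\otimes\CC^\mu ,
\]
so that the operators $\mu^{-1/2}\,e_{cc}\otimes e_{ab}\otimes1$ form a Hilbert--Schmidt orthonormal basis of $\mathcal A$.

The operator $F$ commutes with $t^r\otimes T^r$, hence with $t^r\otimes1$, and likewise with $v^r\otimes1$. It is therefore unchanged when its zeroth factor is projected orthogonally onto $\mathcal A$. The swap equals $\sum_\iota Y_\iota\otimes Y_\iota^\dagger$ for any orthonormal basis $(Y_\iota)$ of matrices. Consequently, $F$ is the compression of
\begin{equation}\label{eq:reduced}
\frac1\mu\sum_{i=1}^n\mathbf 1[c_0=c_i]\;S'_{0i}.
\end{equation}
Here $c_i$ is the $\CC^{g^2}$-label of the $i$-th factor, and $S'_{0i}$ swaps only the $\CC^d$-components. For fixed labels, the sum is an operator $J_d$ with at most $n$ terms. By \eqref{eq:JM}, the operator \eqref{eq:reduced} lies between $-(d-1)/\mu$ and $n/\mu$.
\end{proof}

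\subsection{Optimality}

\begin{proposition}\label{prop:sharp}
Fix coprime $1\leq p<q$, and write $L=qM$ and $n=pM$. In each case below, there is a Hamiltonian satisfying Assumption~\ref{A2} with $m_0=m$ and
\[
E^{(0)}_{n+1}=\frac{n-\kappa_*}{n+1-m}\,\gap_n .
\]
\begin{enumerate}[label=(\alph*)]
\item Bosons, with $\kappa_*=p$, for all $M\geq2$ and $2\leq m\leq n$.
\item Fermions, with $\kappa_*=pq/L$, for all odd $M>q$ with $q\mid n+1$ and all $2\leq m\leq n$.
\item Fermions, with $\kappa_*=q(q-1)/L$, for the same $M$ as in (b) and $m=n$.
\end{enumerate}
In (a) and (b), $T^q=1$ on $\ker H_n$.
\end{proposition}

Thus the bosonic constant is always optimal. In particular, the bosonic charge gap can be strictly smaller than the neutral gap when $p\geq m$. The fermionic constant is attained at every filling for $m=n$, and at filling $(q-1)/q$ for every $m$. By (b), the fermionic inequality \eqref{eq:old} does not extend unchanged to incommensurate sizes at any filling, including $1/2$.

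\begin{proof}
If $H^{(2)}$ is a two-body operator, then $\binom{N-2}{m-2}H^{(2)}/\binom{n-2}{m-2}$ is an $m$-body operator. It agrees with $H^{(2)}$ on $\FF_n$, and equals $\frac{n-1}{n+1-m}H^{(2)}$ on $\FF_{n+1}$. Making this replacement in the constructions below, we only need to treat $m=2$ in (a) and (b).

(a) For large $K$, let
\[
H=\sum_x\binom{N_x}2-\frac{p-1}{n-1}\binom N2+K\sum_{x\not\equiv y\ (\mathrm{mod}\ q)}N_xN_y .
\]
Low-energy configurations occupy a single residue class modulo $q$. The $q$ ground states in $\FF_n$ have $p$ particles on each site of one class, and their energy is zero. Moving one particle within the class gives $\gap_n=1$. Adding one gives
\[
E^{(0)}_{n+1}=p-\frac{n(p-1)}{n-1}=\frac{n-p}{n-1}.
\]

(b) Since $\gcd(q,M)=1$, we can write $\hh=\CC^q\otimes\CC^M$, $t=t'\otimes t''$ and $v=v'\otimes v''$. Here $t'$ and $t''$ are the cyclic shifts. The operators $t',v'$ commute up to a $q$-th root of unity, and $t'',v''$ up to an $M$-th root.

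Skew Howe duality \cite{Howe} states that
\[
\FF_k=\bigoplus_\lambda\mathsf V_{\lambda'}\otimes\mathsf W_\lambda
\]
as a representation of $U(q)\times U(M)$. The sum runs over Young diagrams with $k$ boxes, at most $M$ rows and at most $q$ columns, and $\lambda'$ is the transpose of $\lambda$.

Let $X$ be the two-body operator that sums the swaps of the $\CC^M$-components over all pairs of particles. It acts on the $\lambda$-summand as the sum $c(\lambda)$ of the contents, which increases strictly in the dominance order.

For $k=n$, the least diagram is $\lambda_0=(p^M)$, with $c(\lambda_0)=n(p-M)/2$. Every other diagram dominates $(p+1,p^{M-2},p-1)$, whose content sum is $c(\lambda_0)+M$. For $k=n+1$, the least diagram is $\lambda_+=(p+1,p^{M-1})$, with content sum $c(\lambda_0)+p$. Set
\[
H^{(2)}=\frac1M\Big(X-c(\lambda_0)\tbinom N2/\tbinom n2\Big).
\]
On $\FF_n$, this operator is nonnegative, has gap $1$, and has the $\lambda_0$-summand $\mathcal M$ as its kernel. On $\FF_{n+1}$, its lowest eigenvalue is $\frac{n-p/M}{n-1}$, attained on the $\lambda_+$-summand.

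It remains to reduce the degeneracy to $q$. Because $q\mid n+1$, the actions of $t'$ and $v'$ on $\mathsf V_{\lambda_+'}$ commute. Let $w$ be a common eigenvector. We have $\mathsf W_{\lambda_0}=\det^p$ and $\mathsf W_{\lambda_+}=\det^p\otimes\CC^M$. Put $\psi_s=w\otimes e_s$. By Schur's lemma for $SU(M)$, there are vectors $\varphi_\alpha$, $\alpha\in\ZZ/q\ZZ$, such that
\[
P_{\mathcal M}\,a_{(\alpha,s)}\,\psi_{s'}=\delta_{ss'}\,\varphi_\alpha .
\]
Their span $\KK$ is invariant under $T$ and $V$, because the span of the $\psi_s$ is. It is nonzero, since otherwise \eqref{eq:id} would give $\psi_s$ an energy of at least $\frac{n+1}{n-1}$. Hence $\dim\KK=q$. On $\mathcal M$ we have $T^q=(\det t'')^{pq}=1$, as $M$ is odd.

Now add to $H^{(2)}$ the $n$-body operator with $H^{(n)}_n=P_{\mathcal M}-P_\KK$. It is nonnegative, and by \eqref{eq:id} it annihilates each $\psi_s$. The sum has $\ker H_n=\KK$, $\gap_n=1$ and $E^{(0)}_{n+1}=\frac{n-p/M}{n-1}$.

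(c) Keep the notation of (b). Choose $\lambda$ with $n$ boxes, at most $M$ rows and exactly $q-1$ columns. The space $\CC^q\otimes\mathsf V_{\lambda'}$ contains the representation obtained by adding a box to $\lambda'$ in row $q$. On it, $\sum_iS'_{0i}$ acts as the content $1-q$ of that box.

Since $q\mid n+1$, this representation contains a common eigenvector $\sum_\alpha e_\alpha\otimes w_\alpha$ of $t'$ and $v'$. Since $M\mid n$, there is a common eigenvector $e\in\mathsf W_\lambda$ of $t''$ and $v''$. The vectors $w_\alpha\otimes e$ span an invariant subspace $\KK$ of dimension $q$.

By \eqref{eq:reduced}, with $r=d=q$ and $\mu=M$, the lowest eigenvalue of $F$ is $-(q-1)/M$. Let $H$ be the $n$-body Hamiltonian with $H_n=1-P_\KK$. Then $\gap_n=1$ and $H_{n+1}=n+1-G$, so $E^{(0)}_{n+1}=n-q(q-1)/L$.
\end{proof}

\section{The $V_1$ pseudopotential on the torus}\label{sec:torus}

\subsection{Setup and result}
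In this section the particles are fermions. The planar lowest Landau level $\BB$ consists of the entire functions with $\int_\CC|f|^2e^{-|z|^2}d^2z/\pi<\infty$. For an entire function $f$, define
\begin{gather*}
(\tau_Xf)(z)=e^{\bar Xz-|X|^2/2}f(z-X),\\
\delta_0f(z)=e^{-|z|^2/2}f(z),\qquad \delta_1f(z)=e^{-|z|^2/2}\big(f'(z)-\bar zf(z)\big).
\end{gather*}
These satisfy the covariance relation
\begin{equation}\label{eq:cov}
\delta_i(\tau_Xf)(X+z)=e^{\sqrt{-1}\operatorname{Im}(\bar Xz)}\,\delta_if(z),\qquad i=0,1 .
\end{equation}
On $\BB$ we have $\delta_if(z)=\langle u_i(z),f\rangle$, where $u_i(z)$ is the image under $\tau_z$ of the monomial of degree $i$. Writing $a(u)$ for the operator that annihilates the orbital $u$, set
\[
c_i(z)=a(u_i(z)),\qquad Q(z)=c_1(z)c_0(z),\qquad H=\int_\CC Q^\dagger Q\,d\sigma,\qquad d\sigma=\tfrac2\pi\,d^2z .
\]
The normalized pair state $u_0(z)\wedge u_1(z)$ has relative angular momentum one, and its center of mass is in the coherent state at $\sqrt2z$. By completeness of coherent states, $H$ is the sum over pairs of the projections onto relative angular momentum one. We use the following result.

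\begin{theorem}[Planar gap \cite{OAI}]\label{thm:plane}
In every particle-number sector over $\BB$, one has $H^2\geq\gamma_*H$, where $\gamma_*=4616733319001/10^{14}>1/25$.
\end{theorem}

Let $\Gamma\subset\CC$ be a lattice whose fundamental cell has area $\pi L$, and let $\ell_\Gamma$ be the length of its shortest nonzero vector. A boundary condition is a choice of phases $\epsilon_\omega$ for which $\omega\mapsto\epsilon_\omega\tau_\omega$ is a representation of $\Gamma$. The entire functions fixed by this representation form the $L$-dimensional Landau level $\hh_\Gamma$, with $\|f\|^2=\int_{\CC/\Gamma}|\delta_0f|^2\,d^2z/\pi$.

Unfolding the integral shows that $\delta_if(z)=\langle u_i^\Gamma(z),f\rangle$ on $\hh_\Gamma$, where
\[
u_i^\Gamma(z)=\sum_{\omega\in\Gamma}\epsilon_\omega\tau_\omega u_i(z).
\]
Define $c_i^\Gamma$ and $Q_\Gamma$ from these vectors as before. By \eqref{eq:cov}, $Q_\Gamma$ is $\Gamma$-periodic up to a phase. The $V_1$ pseudopotential on the torus is
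\[
H_\Gamma=\int_{\CC/\Gamma}Q_\Gamma^\dagger Q_\Gamma\,d\sigma .
\]

\begin{theorem}[From the plane to the torus]\label{thm:transfer}
Suppose that $H^2\geq\gamma H$ in every particle-number sector over $\BB$. For each $0<\gamma'<\gamma$, there is $\ell_0$ such that
\[
H_\Gamma^2\geq\gamma'H_\Gamma
\]
on the whole Fock space over $\hh_\Gamma$, for every lattice with $\ell_\Gamma\geq\ell_0$ and every boundary condition.
\end{theorem}

\begin{corollary}[Laughlin gap on the torus]\label{cor:laughlin}
There is $\ell_0$ such that, whenever $\ell_\Gamma\geq\ell_0$ and $L=3n$, the Hamiltonian $H_\Gamma$ satisfies
\[
E^{(0)}_k\ \geq\ \frac{n-2/n}{n-1}\,\gap_n\ >\ \gap_n\ \geq\ \frac1{25}\qquad\text{for all }k>n .
\]
\end{corollary}

\begin{proof}
The kernel of $H_\Gamma$ in $\FF_n$ consists of the wave functions that vanish to third order when two particles meet. It is spanned by the three periodic Laughlin states \cite{HR}. Theorems~\ref{thm:plane} and~\ref{thm:transfer} give $\gap_n\geq1/25$.

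The translations $\tau_X$ with $X\in\Gamma/L$ preserve $\hh_\Gamma$, are generated up to phases by $t$ and $v$, and are symmetries of $H_\Gamma$. So Theorem~\ref{thm:main} applies with $m=2$ and $\kappa\leq6/L=2/n$, which is less than $1$ for large $\ell_0$.
\end{proof}

There is no restriction on the aspect ratio. Any better planar constant carries over as well. With the value $1/5$ from \cite{Gao} (see also \cite[Eq.~(S1)]{LZ}), the number $1/25$ can be replaced by any number below $1/5$.

\subsection{Localizing the planar inequality}
From now on, $C$ denotes constants that depend only on $\gamma$ and $\gamma'$. The overlaps $k_{ij}(z,z')=\langle u_i(z),u_j(z')\rangle$ are
\begin{equation}\label{eq:k}
(k_{ij})=e^{z\bar z'-|z|^2/2-|z'|^2/2}
\begin{pmatrix}1&z-z'\\ \bar z'-\bar z&1-|z-z'|^2\end{pmatrix}.
\end{equation}
The anticommutation relations give the normal-ordered formula
\begin{equation}\label{eq:B}
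B(z,z'):=[Q(z),Q(z')^\dagger]=\det(k_{ij})-\sum_{i,j=0}^1(-1)^{i+j}k_{ij}\;c_{1-j}(z')^\dagger c_{1-i}(z).
\end{equation}
The same formula holds for $B_\Gamma(z,z')=[Q_\Gamma(z),Q_\Gamma(z')^\dagger]$, with $c_i^\Gamma$ and
\begin{equation}\label{eq:kG}
k_{ij}^\Gamma(z,z')=\sum_{\omega\in\Gamma}\epsilon_\omega\langle u_i(z),\tau_\omega u_j(z')\rangle .
\end{equation}
Since $\|a(u)\|=\|u\|$ for fermions, we obtain, for $\ell_\Gamma\geq1$,
\begin{equation}\label{eq:decay}
\|B(z,z')\|\leq Ce^{-|z-z'|^2/4},\qquad
\|B_\Gamma(z,z')\|\leq C\sum_{\omega\in\Gamma}e^{-|z-z'-\omega|^2/4}.
\end{equation}
The operators $Q(z)$ commute with each other, so
\begin{equation}\label{eq:inter}
Q(z)H=HQ(z)+\int B(z,z')Q(z')\,d\sigma(z').
\end{equation}
The analogous identity holds on the torus.

\begin{lemma}[Localization]\label{lem:local}
Under the hypothesis of Theorem~\ref{thm:transfer}, every real, compactly supported Lipschitz function $\chi$ satisfies
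\begin{multline}\label{eq:local}
\int\chi^2\,Q^\dagger(H-\gamma')Q\,d\sigma
+\iint\chi(z)\chi(z')\,Q(z)^\dagger B(z,z')Q(z')\,d\sigma\,d\sigma\\
+C\operatorname{Lip}(\chi)^2H\ \geq\ 0
\end{multline}
in every particle-number sector.
\end{lemma}

\begin{proof}
Fix the particle number $k\geq2$, so that all operators below are bounded. Define $\mathbf Q:\FF_k\to L^2(\CC,d\sigma;\FF_{k-2})$ by $(\mathbf Q\psi)(z)=Q(z)\psi$. Then $\mathbf Q^\dagger\mathbf Q=H$. Let $\mathbf B$ be the self-adjoint operator on the target space with kernel $B$, and put $\mathbf M=H+\mathbf B$, where $H$ acts pointwise.

By \eqref{eq:decay} and the Schur test, $\|\mathbf B\|\leq b$ for a constant $b$ independent of $k$, and
\[
\|[\mathbf M,\chi]\|=\|[\mathbf B,\chi]\|\leq C\operatorname{Lip}(\chi).
\]
Choose a real $f\in C_c^\infty(\mathbb R)$ that vanishes on $[\gamma,\infty)$ and equals $\sqrt{\gamma'+b}$ on $[-b,\gamma']$. Since $\mathbf M\geq-b$, we have
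\[
\mathbf M-\gamma'\geq-f(\mathbf M)^2 .
\]

Identity \eqref{eq:inter} says that $\mathbf M\mathbf Q=\mathbf QH$, so $f(\mathbf M)\mathbf Q=\mathbf Qf(H)$. By hypothesis, $f(H)$ is a multiple of the projection onto $\ker H=\ker\mathbf Q$. Hence $f(\mathbf M)\mathbf Q=0$, and
\[
\langle\chi\mathbf Q\psi,(\mathbf M-\gamma')\chi\mathbf Q\psi\rangle
\geq-\|f(\mathbf M)\chi\mathbf Q\psi\|^2
=-\|[f(\mathbf M),\chi]\mathbf Q\psi\|^2 .
\]
Finally, write $f(x)=\int\hat f(s)e^{isx}ds$ and use $\|[e^{is\mathbf M},\chi]\|\leq|s|\,\|[\mathbf M,\chi]\|$. This gives $\|[f(\mathbf M),\chi]\|\leq C\operatorname{Lip}(\chi)$, which proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transfer}}
For $R\geq1$, put
\[
\theta=R^{-3},\qquad\lambda=(1+\theta)^{-1/2},\qquad\eta(w)=e^{-\theta|w|^2/2},\qquad\phi(w)=(1-|w|/R)_+ .
\]
The Gaussian $\eta$ has width $R^{3/2}$, so it is nearly constant on the support of $\phi$. We take $\ell_\Gamma>4R$, and larger as needed, depending only on $R$.

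\smallskip
\emph{Step 1: a contraction from the torus to the plane.} Define
\[
(Af)(z)=s\lambda f(\lambda z),\qquad s^{-2}=\sup_w\sum_{\omega\in\Gamma}\eta(w+\omega)^2 .
\]
Then $s\leq1$, and $s\to1$ as $\ell_\Gamma\to\infty$. We may assume $1-s\leq1/R$. For $f\in\hh_\Gamma$, a change of variables and the periodicity of $|\delta_0f|$ give
\[
\|Af\|_\BB^2=s^2\int_\CC\eta^2\,|\delta_0f|^2\,\frac{d^2w}\pi\leq\|f\|^2 .
\]
So $f\mapsto Af\oplus(1-A^\dagger A)^{1/2}f$ is an isometry from $\hh_\Gamma$ into $\BB\oplus\hh_\Gamma$. Its second quantization $\mathcal W$ satisfies $a(u\oplus0)\mathcal W=\mathcal Wa(A^\dagger u)$.

Tensor \eqref{eq:local} with the identity on the second Fock space and conjugate by $\mathcal W$. All terms are normal ordered. The inequality therefore remains true on the Fock space over $\hh_\Gamma$ when each $a(u)$ is replaced by $a(A^\dagger u)$.

Computing $\delta_i(Af)(w/\lambda)$ shows that $c_0(w/\lambda)$ and $c_1(w/\lambda)$ are replaced by
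\begin{equation}\label{eq:ctilde}
\tilde c_0(w)=s\lambda\,\eta(w)\,c_0^\Gamma(w),\qquad
\tilde c_1(w)=s\lambda^2\eta(w)\big(c_1^\Gamma(w)-\theta\bar w\,c_0^\Gamma(w)\big).
\end{equation}
Since $c_0^\Gamma(w)^2=0$, the operator $Q(w/\lambda)$ becomes exactly $s^2\lambda^3\eta(w)^2Q_\Gamma(w)$. Thus $H$ becomes
\begin{equation}\label{eq:Htilde}
\tilde H=s^4\lambda^4\int_\CC\eta^4\,Q_\Gamma^\dagger Q_\Gamma\,d\sigma\ \leq\ H_\Gamma ,
\end{equation}
where we used $s^4\sum_\omega\eta(w+\omega)^4\leq1$.

\smallskip
\emph{Step 2: a local inequality on the torus.} Let $\tilde B(w,w')$ be the replacement of $B(w/\lambda,w'/\lambda)$. It is given by \eqref{eq:B} with the operators $\tilde c_i$ and the planar overlaps $k_{ij}(w/\lambda,w'/\lambda)$. For $|w|,|w'|\leq R$ we have
\begin{align*}
\|\tilde c_i(w)-c_i^\Gamma(w)\|&\leq C/R,\\
|k_{ij}(w/\lambda,w'/\lambda)-k_{ij}(w,w')|&\leq CR^{-1}e^{-|w-w'|^2/4},\\
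|k^\Gamma_{ij}(w,w')-k_{ij}(w,w')|&\leq R^{-1}e^{-|w-w'|^2/4}.
\end{align*}
The first line follows from \eqref{eq:ctilde} and $\theta R^2=1/R$. For the second, the rescaling multiplies the exponent in \eqref{eq:k} by $1+\theta$. The added exponent has nonpositive real part and modulus at most $2\theta R^2$. The third line holds for large $\ell_\Gamma$, because the terms $\omega\neq0$ in \eqref{eq:kG} then sum to less than $R^{-1}e^{-R^2}$.

Every term of \eqref{eq:B} contains an overlap. Hence, for $|w|,|w'|\leq R$,
\begin{equation}\label{eq:Bclose}
\|\lambda^{-2}\tilde B(w,w')-B_\Gamma(w,w')\|\leq CR^{-1}e^{-|w-w'|^2/4}.
\end{equation}

Now take $\chi(z)=\phi(\lambda z)\,\eta(\lambda z)^{-2}$, for which $\operatorname{Lip}(\chi)\leq C/R$. In the inequality from Step 1, substitute $z=w/\lambda$ and divide by $s^4\lambda^4$. The double integral acquires the kernel $\lambda^{-2}\tilde B$, which we replace by $B_\Gamma$ using \eqref{eq:Bclose} and the Schur test. In the first integral we use $\tilde H\leq H_\Gamma$. The result is
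\begin{multline}\label{eq:localtorus}
\int_\CC\phi^2\,Q_\Gamma^\dagger\Big(H_\Gamma-\gamma'+\frac CR\Big)Q_\Gamma\,d\sigma
+\iint_{\CC^2}\phi(w)\phi(w')\,K(w,w')\,d\sigma\,d\sigma\\
+\frac C{R^2}\int_\CC\eta^4\,Q_\Gamma^\dagger Q_\Gamma\,d\sigma\ \geq\ 0,
\end{multline}
where $K(w,w')=Q_\Gamma(w)^\dagger B_\Gamma(w,w')Q_\Gamma(w')$.

\smallskip
\emph{Step 3: averaging.} Inequality \eqref{eq:localtorus} holds for all boundary conditions with the same constants. Each $\tau_X$ maps the Landau level for one boundary condition unitarily onto that for another. The phases in \eqref{eq:cov} cancel in every integrand. So \eqref{eq:localtorus} remains true with $\phi$ and $\eta$ centered at any point $X$. The same cancellation shows that $K$ is $\Gamma$-periodic in each variable.

Integrate over $X\in\CC/\Gamma$ and divide by $\int\phi^2\,d^2w=\pi R^2/6$. Since $\int\eta^4\,d^2w=\pi R^3/2$, the last term contributes at most $(C/R)H_\Gamma$. We obtain
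\begin{multline}\label{eq:avg}
\int_{\CC/\Gamma}Q_\Gamma^\dagger H_\Gamma Q_\Gamma\,d\sigma
+\int_{\CC/\Gamma}\int_{\mathcal V}\Phi(y)\,K(w,w+y)\,d\sigma(y)\,d\sigma(w)\\
\geq\Big(\gamma'-\frac CR\Big)H_\Gamma ,
\end{multline}
where $\mathcal V$ is the Voronoi cell of $\Gamma$ at the origin and
\[
\Phi(y)=\frac{\int\phi(w)\phi(w+y)\,d^2w}{\int\phi(w)^2\,d^2w}.
\]
The support of $\Phi$ lies in $\mathcal V$ because $\ell_\Gamma>4R$. Also $|1-\Phi(y)|\leq2|y|/R$.

On $\mathcal V$ we have $|y|\leq|y-\omega|$ for all $\omega\in\Gamma$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality, replacing $\Phi$ by $1$ changes the left side of \eqref{eq:avg} by at most
\[
\frac CR\int_{\mathcal V}\sum_{\omega\in\Gamma}|y-\omega|\,e^{-|y-\omega|^2/4}\,d^2y\;\,H_\Gamma\ \leq\ \frac CR\,H_\Gamma .
\]
After this replacement, the left side equals $H_\Gamma^2$, by the torus version of \eqref{eq:inter}. Therefore
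\[
H_\Gamma^2\geq(\gamma'-C/R)\,H_\Gamma
\]
whenever $\ell_\Gamma$ exceeds a threshold that depends only on $R$. To finish, apply this with $(\gamma+\gamma')/2$ in place of $\gamma'$, and choose $R$ large. \qed

\end{document}
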